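\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{url}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal U}
\newcommand{\Hyp}{\mathrm P}
\newcommand{\sd}{\mathbin{\triangle}}
\title{Surjectivity and Growth of the\\ Greedy Prime-Sum Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every positive integer occurs in the greedy sequence of distinct
positive integers whose consecutive terms have prime sums. This answers a
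question of Watts recorded by Erd\H{o}s and Graham in 1980. We also show that
the $n$th term is $n+O(n^{21/40}(\log n)^8)$. The proof uses a lower bound for
primes in short intervals to fixed moduli, the Brun--Titchmarsh inequality,
and a sumset theorem of Lev.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Start from $a_1=1$, and let $a_{n+1}$ be the least positive integer which has
not yet been used and for which $a_n+a_{n+1}$ is prime. The resulting
\emph{greedy prime-sum sequence}, entered by Bottomley as OEIS A055265
\cite{oeis}, begins
\[
1,2,3,4,7,6,5,8,9,10,13,16,15,14,17,12,11,18,19,22,\ldots.
\]
Segal asked whether the positive integers can be listed so that adjacent
entries always have a prime sum. Erd\H{o}s and Graham report that Odlyzko
constructed such a list, and they record Watts's suggestion that the greedy
rule might already produce one \cite{erdos-graham}; see also
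\cite[Problem~473]{bloom}.

Sloane \cite[\S6]{sloane} observes that the terms appear to stay near the line
$a_n=n$, but writes that a proof of surjectivity ``may be beyond reach'',
since the problem involves gaps between primes. The closest positive results
known to us concern greedy sequences defined by common divisors, such as the
EKG and Yellowstone permutations \cite{ekg,yellowstone}. Their proofs follow
the multiples of a fixed prime through the sequence, and a condition on sums
offers no such structure. We confirm Watts's suggestion and Sloane's
observation, for an arbitrary positive first term.

\begin{theorem}[Surjectivity]\label{thm:main}
For every choice of $a_1$, the greedy prime-sum sequence is a permutation of
the positive integers.
\end{theorem}

\begin{theorem}[Growth]\label{thm:growth}
For every choice of $a_1$, as $n\to\infty$,
\[
a_n=n+O\bigl(n^{21/40}(\log n)^8\bigr).
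\]
\end{theorem}

An estimate $a_n=n+O(n^\gamma)$ places the prime $a_n+a_{n+1}$ within
$O(n^\gamma)$ of $2n$. Any exponent below $21/40$ in
Theorem~\ref{thm:growth} would therefore improve the prime gap bound of Baker,
Harman and Pintz \cite{bhp}. Conversely, the proof accepts any exponent for
which short intervals contain a positive proportion of the expected number of
primes in each fixed reduced residue class (Theorem~\ref{thm:general}). A
preprint of Li \cite{li} obtains the exponent $0.52$ for primes without a
congruence condition; we do not use it.

\section{Preliminaries}
\label{sec:setup}

\subsection{Successors and the greedy rule}

Fix $a_1\ge1$. Since there are infinitely many primes, every term has a
successor. The sum of two consecutive terms is at least $3$, so it is an odd
prime, and the terms alternate in parity.

Let $\U=\{a_n:n\ge1\}$. For $u=a_n$, write $s(u)=a_{n+1}$, and call
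$u\to s(u)$ a \emph{step}, with \emph{endpoints} $u$ and $s(u)$. The map
$s:\U\to\U$ is injective. For real $X\ge0$, let $[X]$ denote the set of
positive integers not exceeding $X$.

The first lemma is the usual starting point for greedy sequences; compare
\cite{ekg,yellowstone}.

\begin{lemma}[Greedy comparison]\label{lem:greedy}
Let $u\in\U$, and let $x$ be a positive integer such that $u+x$ is an odd
prime. Then either $x$ occurs before $u$, or $s(u)\le x$.
\end{lemma}
\begin{proof}
The sum is odd, so $x\ne u$. If $x$ does not occur before $u$, it is therefore
one of the candidates from which $s(u)$ is chosen.
\end{proof}

\begin{definition}[Sublevel set and excess]\label{def:sublevel}
For real $X\ge0$, put
\[
V(X)=\{u\in\U:u+s(u)\le2X\},\qquad
E(X)=|V(X)|-|\U\cap[X]|.
\]
We call $E(X)$ the \emph{excess} at level $X$.
\end{definition}

Thus $V(X)$ records the steps whose midpoints are at most $X$. It increases
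with $X$, and its members are less than $2X$.

\begin{lemma}[Pair covering]\label{lem:pairs}
Let $p\le2X$ be an odd prime, and let $u,x$ be positive integers with
$u+x=p$. If at least one of $u,x$ belongs to $\U$, then at least one belongs
to $V(X)$. In particular, $E(p/2)\ge0$ for every odd prime $p$.
\end{lemma}
\begin{proof}
Label the pair so that $u$ is the first of the two to occur.
Lemma~\ref{lem:greedy} gives $u+s(u)\le p$, so $u\in V(X)$. The pairs
$\{u,p-u\}$ with $u\in\U\cap[p/2]$ are disjoint, and each meets $V(p/2)$.
This gives the last assertion.
\end{proof}

This is a version of the familiar fact that a greedily chosen matching touches
every edge of a graph. When $a_1=1$, for instance, $V(11/2)=\{1,2,3,4,6\}$
contains exactly one member of each pair with sum $11$.

\subsection{Primes in short intervals}

As usual, $\pi(x;q,a)$ counts the primes $p\le x$ with $p\equiv a\pmod q$.

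\begin{definition}[Short-interval hypothesis]\label{def:hypothesis}
For $0<\theta<1$, let $\Hyp(\theta)$ be the following statement: for each
fixed pair of coprime integers $a$ and $q\ge1$, and all sufficiently large $x$,
\[
\pi(x;q,a)-\pi(x-x^\theta;q,a)\gg_q\frac{x^\theta}{\log x}.
\]
\end{definition}

\begin{theorem}[The known exponent]\label{thm:short}
The statement $\Hyp(21/40)$ holds.
\end{theorem}

This extension of \cite{bhp} to progressions comes from the work of Kumchev
\cite{kumchev} and of Harman, Watt and Wong \cite{hww}. A convenient reference
is \cite[Theorem~2.3]{alweiss-luo}. Specialized to a fixed modulus, that
theorem supplies a minorant $Y$ of the indicator function of the primes on
$[2,x)$ such that, for $(a,q)=1$, $x/2\le y<x$ and $0<h\le x^{21/40}$,
\[
\sum_{\substack{y-h<n\le y\\ n\equiv a\ (\mathrm{mod}\ q)}}Y(n)
=\frac{\kappa h}{\varphi(q)}+O\!\left(\frac{x^{21/40}}{(\log x)^2}\right),
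\qquad \kappa=\kappa(x,y)\gg\frac1{\log x}.
\]
Taking $x=2y$ and $h=y^{21/40}$ gives Theorem~\ref{thm:short}.

From now on, fix any $\theta\in(0,1)$ for which $\Hyp(\theta)$ holds. All
constants, including those implied by $O$, $\ll$ and ``sufficiently large'',
may depend on $\theta$ and $a_1$. We also need the Brun--Titchmarsh inequality
in the form of Montgomery and Vaughan \cite[Theorem~2]{mv}: for $x\ge0$,
$h>q$ and $(a,q)=1$,
\begin{equation}
\pi(x+h;q,a)-\pi(x;q,a)\le\frac{2h}{\varphi(q)\log(h/q)}.
\label{eq:bt}
\end{equation}

\begin{lemma}[Primes in a window]\label{lem:window}
There is a constant $c\in(0,1]$ with the following property. If $Z$ is
sufficiently large and $I\subseteq[0,Z]$ is a closed interval of length
$h\ge4Z^\theta$, then $I$ contains at least $ch/\log Z$ odd primes, and the
greatest common divisor of their differences is $2$.
\end{lemma}
\begin{proof}
Starting at the right endpoint, pack the upper half of $I$ with adjacent
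intervals $(x-x^\theta,x]$. Each has length at most $h/4$, so together they
cover a length of at least $h/4$. Each right endpoint satisfies
$x\ge h/2\ge Z^\theta$. By $\Hyp(\theta)$, every reduced class to a fixed
modulus $q$ therefore contains $\gg_q h/\log Z$ odd primes of $I$ when $Z$ is
large. The case $q=1$ gives the first assertion.

Let $r$ be the number of odd primes in $I$, and let $g$ be the greatest common
divisor of their differences. Then $g$ is even, and $(r-1)g\le h$ gives
$g\ll\log Z$. These primes lie in a single reduced class modulo $g$, so
\eqref{eq:bt} yields
\[
\frac{ch}{\log Z}\le r\le1+\frac{2h}{\varphi(g)\log(h/g)}.
\]
Since $\log(h/g)\gg\log Z$, it follows that $\varphi(g)\ll1$. Hence $g$
belongs to a finite set independent of $Z$ and $I$. For large $Z$, the first
paragraph now shows that $I$ contains odd primes in both classes $\pm1$
modulo $g$. Thus $g=2$.
\end{proof}

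\subsection{Signed sums of primes}

We use the following result of Lev \cite[Corollary~1]{lev}.

\begin{theorem}[Lev]\label{thm:lev}
Let $k,l\ge1$ and $r\ge3$ be integers with $k\ge2\lceil(l-1)/(r-2)\rceil$.
Let $A_1,\ldots,A_k\subseteq[0,l]$ be sets of integers, each of size at least
$r$, none contained in an arithmetic progression of difference greater than
$1$. Then $A_1+\cdots+A_k$ contains $k(r-1)+1$ consecutive integers.
\end{theorem}

With $c$ as in Lemma~\ref{lem:window}, put
\begin{equation}
m(Z)=\lceil4c^{-1}\log Z\rceil.
\label{eq:m}
\end{equation}

\begin{lemma}[Signed sums fill a progression]\label{lem:signed}
Let $Z$ be sufficiently large, let $k\ge m(Z)$, and let
$I_1,\ldots,I_k\subseteq[0,Z]$ be closed intervals of the same length
$h\ge4Z^\theta$. Fix signs $\epsilon_1,\ldots,\epsilon_k\in\{\pm1\}$. Then
\[
\{\epsilon_1p_1+\cdots+\epsilon_kp_k:p_i\text{ is an odd prime in }I_i\}
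\]
contains an arithmetic progression of difference $2$ whose first and last
terms are at least $4h$ apart.
\end{lemma}
\begin{proof}
Let $A_i$ consist of the integers $(\epsilon_ip-1)/2$, where $p$ ranges over
the odd primes in $I_i$. Put $l=\lfloor h/2\rfloor$ and
$r=\lceil ch/\log Z\rceil\ge4$. Each $A_i$ has an integer translate in
$[0,l]$. By Lemma~\ref{lem:window}, it has at least $r$ members and lies in no
progression of difference greater than $1$. Moreover,
\[
\frac{l-1}{r-2}\le\frac hr\le c^{-1}\log Z,
\qquad
k(r-1)\ge\frac{m(Z)\,r}2\ge2h.
\]
Thus Theorem~\ref{thm:lev} applies. The image of its block of consecutive
integers under $t\mapsto2t+k$ is the required progression.
\end{proof}

\section{Proof outline}
\label{sec:outline}

We measure the disorder of the sequence at a level $X$ by a \emph{crossing
energy} $D(X)$. Each step which passes over $X$ contributes the distance from
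$X$ to its nearer endpoint. An exact identity shows that $D$ can increase only
where the excess $E$ is negative. Pair covering makes the excess nonnegative
at half of every odd prime, and hence $D(X)\ll X^{1+\theta}$
(Section~\ref{sec:energy}).

Now suppose that the sequence passes $x+L$ while $x$ is still unused. Using
signed sums of primes, we construct many increasing paths from $x$ to used
integers, with prime sums along their edges. The first used integer on such a
path must have been followed by a long descent. Counting these descents shows
that
\[
D(X)\gg\frac{L^2}{(\log(x+L))^6}
\]
at some level $X\le x+L$, provided that $L$ is not too small. An omitted
integer would allow $L\to\infty$ with $x$ fixed, contrary to the upper bound.
This proves surjectivity (Section~\ref{sec:inversions}).

For the growth estimate we need a stronger upper bound, and it is enough to
examine levels with $E(X)\le0$. At such a level, $V(X)$ is barely large enough
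to cover the pairs with a given prime sum near $2X$. This forces both $V(X)$
and $s(V(X))$ to be close to $[X]$, so only $O(X^\theta(\log X)^2)$ steps
cross $X$ (Section~\ref{sec:rigidity}). The resulting upper bound for the
energy is linear in the size of the largest inversion, while the lower bound
is quadratic. Comparing them proves Theorem~\ref{thm:growth}
(Section~\ref{sec:growth}).

\section{The crossing energy}
\label{sec:energy}

\begin{definition}[Crossing energy]\label{def:energy}
A step \emph{crosses} $X\ge0$ if its endpoints can be labeled $x,y$ with
$x\le X<y$. Its \emph{depth} at $X$ is then $\min(X-x,\,y-X)$. The
\emph{crossing energy} $D(X)$ is the sum of the depths of all steps crossing
$X$.
\end{definition}

Each integer is an endpoint of at most two steps, so this sum is finite. We
write $t_+=\max(t,0)$.

\begin{lemma}[Energy identity]\label{lem:identity}
For every $X\ge0$,
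\begin{equation}
D(X)=-2\int_0^XE(t)\,dt-(X-a_1)_+.
\label{eq:identity}
\end{equation}
In particular, $D$ is continuous, and it is nonincreasing on every interval on
which $E\ge0$.
\end{lemma}
\begin{proof}
Let $\mu_n=(a_n+a_{n+1})/2$. The expression
\[
(X-a_n)_++(X-a_{n+1})_+-2(X-\mu_n)_+
\]
vanishes unless the step $a_n\to a_{n+1}$ crosses $X$. For a crossing step
with endpoints $x\le X<y$, it equals $(X-x)-(2X-x-y)_+$, which is the depth.
Summing over $n$ gives
\[
D(X)=2\sum_{n\ge1}(X-a_n)_+-(X-a_1)_+-2\sum_{n\ge1}(X-\mu_n)_+,
\]
where both sums have finitely many nonzero terms. Finally,
\[
\sum_{n\ge1}(X-a_n)_+=\int_0^X|\U\cap[t]|\,dt,
\qquad
\sum_{n\ge1}(X-\mu_n)_+=\int_0^X|V(t)|\,dt.\qedhere
\]
\end{proof}

When $a_1=1$, the steps crossing $11/2$ are $4\to7$, $6\to5$ and $5\to8$.
Their depths add up to $5/2$, and the right side of \eqref{eq:identity} is
$7-9/2$.

\begin{corollary}[First energy bound]\label{cor:first-bound}
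For $X\ge1$, we have $D(X)\ll X^{1+\theta}$.
\end{corollary}
\begin{proof}
For large $t$, Lemma~\ref{lem:window} gives an odd prime $p\le2t$ with
$2t-p\ll t^\theta$. Since $V(p/2)\subseteq V(t)$, Lemma~\ref{lem:pairs} gives
\[
E(t)\ge E(p/2)-(t-p/2+1)\ge-O(t^\theta).
\]
For bounded $t$ we use $E(t)\ge-t$. Now apply \eqref{eq:identity}.
\end{proof}

\section{Long inversions and surjectivity}
\label{sec:inversions}

\subsection{The energy forced by an unused integer}

\begin{proposition}[Lower bound for the energy]\label{prop:lower}
There is a constant $C_1$ with the following property. Let $x,L$ be positive
integers such that $Z=2(x+L)$ is sufficiently large and
\[
L\ge C_1Z^\theta(\log Z)^2.
\]
Suppose that $x$ does not occur before the first term exceeding $x+L$. Then
\[
\max_{x\le X\le x+L}D(X)\gg\frac{L^2}{(\log Z)^6}.
\]
\end{proposition}
\begin{proof}
Denote the maximum by $D^*$. Let $a_{N+1}$ be the first term exceeding $x+L$.
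Since $Z$ is large, $N\ge1$ and $a_N\le x+L$. Call an integer \emph{old} if it
is among $a_1,\ldots,a_N$. By hypothesis, $x$ is not old. On the other hand,
Lemma~\ref{lem:greedy} applied to $a_N$ shows that
\begin{equation}
\text{if $v\in[x+L]$ and $a_N+v$ is an odd prime, then $v$ is old.}
\label{eq:old}
\end{equation}

\medskip\noindent\textbf{Step 1: increasing paths from $x$.}
Choose $k\in\{m(Z)+1,m(Z)+2\}$ so that $x+k+a_N$ is odd, and put
\[
h=\frac L{5k^2},\qquad b_i=x+4khi\quad(0\le i\le k).
\]
Then $h\gg L/(\log Z)^2$, and $h\ge4Z^\theta$ if $C_1$ is large enough. For
$1\le i\le k$, let $P_i$ be the set of odd primes in
\[
[b_{i-1}+b_i-h,\ b_{i-1}+b_i]\subseteq[0,Z].
\]
A choice of $p_i\in P_i$ for each $i$ defines a path
\[
v_0=x,\qquad v_i=p_i-v_{i-1}\quad(1\le i\le k).
\]
Since $v_i-b_i=(p_i-b_{i-1}-b_i)-(v_{i-1}-b_{i-1})$, induction gives
$|v_i-b_i|\le ih$. Consequently $x\le v_i\le x+L$ for every $i$. With
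$X_i=(b_{i-1}+b_i)/2$, we also have
\begin{equation}
v_{i-1}\le X_i-kh,\qquad v_i\ge X_i+kh.
\label{eq:separation}
\end{equation}

\medskip\noindent\textbf{Step 2: few paths end at an old integer.}
Let
\[
G_i=\{v\in\U:v\ge X_i+kh,\ s(v)\le X_i-kh\}.
\]
Each $v\in G_i$ begins a step which crosses $X_i$ with depth at least $kh$.
Hence $|G_i|\le D^*/(kh)$.

Suppose that $v_k$ is old, and let $i\ge1$ be least such that $v_i$ is old.
Then $v_{i-1}$ does not occur before $v_i$, so Lemma~\ref{lem:greedy} gives
$s(v_i)\le v_{i-1}$. By \eqref{eq:separation}, $v_i\in G_i$. When
$p_2,\ldots,p_k$ are fixed, each map $p_1\mapsto v_i$ is injective. Thus, for
every fixed choice of $p_2,\ldots,p_k$,
\begin{equation}
\#\{p_1\in P_1:v_k\text{ is old}\}\le\sum_{i=1}^k|G_i|\le\frac{D^*}h.
\label{eq:few}
\end{equation}

\medskip\noindent\textbf{Step 3: the ends of the paths fill a window.}
With $\epsilon=(-1)^{k-1}$, we have
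\[
v_k=\tau+\epsilon(p_1-x),\qquad \tau=\sum_{i=2}^k(-1)^{k-i}p_i.
\]
By Lemma~\ref{lem:signed}, there is an integer $\tau_0$ such that $\tau$ takes
every value in
\[
\mathcal T=\{t\in\mathbb Z:\tau_0\le t\le\tau_0+4h,\ t\equiv k-1\ (\mathrm{mod}\ 2)\}.
\]
For each $\tau\in\mathcal T$, fix one tuple $(p_2,\ldots,p_k)$ representing
it. Every pair $(p_1,\tau)\in P_1\times\mathcal T$ now determines a path.

The numbers $\epsilon(p_1-x)$, for $p_1\in P_1$, have the parity of $x+1$ and
lie in some interval $[\beta,\beta+h]$. Therefore, given any $p_1\in P_1$ and
any integer
\begin{equation}
v\in[\tau_0+\beta+h,\ \tau_0+\beta+4h],\qquad v\equiv x+k\pmod 2,
\label{eq:ends}
\end{equation}
there is exactly one $\tau\in\mathcal T$ for which $v_k=v$. In particular, all
the integers in \eqref{eq:ends} lie in $[x,x+L]$. Since $h\ge2$, so does the
whole middle third
\[
J=[\tau_0+\beta+2h,\ \tau_0+\beta+3h].
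\]

\medskip\noindent\textbf{Step 4: counting the paths in two ways.}
The interval $a_N+J$ lies in $[0,Z]$ and has length $h$. By
Lemma~\ref{lem:window}, at least $ch/\log Z$ integers $v\in J$ make $a_N+v$ an
odd prime. They are old by \eqref{eq:old}, and they satisfy \eqref{eq:ends} by
the choice of $k$. Also $|P_1|\ge ch/\log Z$. Hence at least $(ch/\log Z)^2$
pairs $(p_1,\tau)$ give a path ending at an old integer.

By \eqref{eq:few} and $|\mathcal T|\le3h$, the number of such pairs is at most
$3D^*$. Therefore
\[
D^*\ge\frac{c^2h^2}{3(\log Z)^2}\gg\frac{L^2}{(\log Z)^6}.\qedhere
\]
\end{proof}

\subsection{Every positive integer occurs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:short}, we may take $\theta=21/40$. If $x$ never occurs,
Proposition~\ref{prop:lower} applies to $x$ and to every sufficiently large
$L$. Together with Corollary~\ref{cor:first-bound}, it gives
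\[
\frac{L^2}{(\log L)^6}\ll L^{1+\theta}
\]
as $L\to\infty$. This is false because $\theta<1$. Hence every positive
integer occurs, and the rule never repeats a value.
\end{proof}

\begin{remark}
Surjectivity does not need the depth of Theorem~\ref{thm:short}. For windows
of length $h\ge Z/(\log Z)^7$, the lower bounds in Lemma~\ref{lem:window}
follow from the prime number theorem for fixed moduli with its classical error
term. Such windows give $D(X)\ll X^2/(\log X)^7$. They also suffice for
Proposition~\ref{prop:lower} when $x$ is fixed and $L\to\infty$, so the same
contradiction results.
\end{remark}

\begin{definition}[Inversions]\label{def:inversion}
An \emph{inversion} is a pair $(x,y)$ of positive integers such that $x<y$ and
$y$ occurs before $x$. Put
\[
\lambda(X)=\max\{y-x:(x,y)\text{ is an inversion and }x\le X\},
\]
with $\lambda(X)=0$ if there is no such pair.
\end{definition}

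By Theorem~\ref{thm:main}, the maximum is over a finite set. The function
$\lambda$ is nondecreasing.

\begin{corollary}[A linear bound for inversions]\label{cor:linear}
For all sufficiently large $X$, we have $\lambda(X)\le X$.
\end{corollary}
\begin{proof}
We may assume that $X$ is an integer. If $(x,y)$ is an inversion with $x\le X$
and $y-x>X$, apply Proposition~\ref{prop:lower} with $L=X$. Then
Corollary~\ref{cor:first-bound} gives $X^2/(\log X)^6\ll X^{1+\theta}$, which
fails for large $X$.
\end{proof}

\section{Levels with nonpositive excess}
\label{sec:rigidity}

We now know that $\U$ is the set of all positive integers. Thus
$E(X)=|V(X)|-\lfloor X\rfloor$, and Lemma~\ref{lem:pairs} applies to every
pair with odd prime sum at most $2X$.

\subsection{Sets close to an initial segment}

\begin{lemma}[A criterion using translates]\label{lem:segment}
Let $W$ be a finite set of $b$ positive integers. Suppose that, for each
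integer $d\ge1$, at most $M$ positive integers $u$ satisfy $u\notin W$ and
$u+d\in W$. Then
\[
|W\setminus[b]|=|[b]\setminus W|\le16M.
\]
\end{lemma}
\begin{proof}
The sets $A=W\setminus[b]$ and $B=[b]\setminus W$ have the same size $r$, and
we may suppose that $r\ge1$. Count the pairs of positive integers $(u,v)$ with
\[
u\notin W,\qquad v\in W,\qquad 1\le v-u\le4r.
\]
By hypothesis there are at most $4rM$ of them. It suffices to find at least
$r^2/4$.

If at least $r/2$ members $v$ of $A$ exceed $b+2r$, consider the $2r$ integers
just below each such $v$. They all exceed $b$, so at most $r$ of them lie in
$W$. This gives at least $r^2/2$ pairs.

If at least $r/2$ members $u$ of $B$ are at most $b-2r$, consider the $2r$
integers just above each such $u$. They all lie in $[b]$, so at most $r$ of
them lie outside $W$. Again there are at least $r^2/2$ pairs.

In the remaining case, more than $r/2$ members of $A$ lie in $(b,b+2r]$, and
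more than $r/2$ members of $B$ lie in $(b-2r,b]$. These form more than $r^2/4$
pairs.
\end{proof}

\subsection{Counting the crossing steps}

\begin{proposition}[Few crossings]\label{prop:crossings}
If $X$ is sufficiently large and $E(X)\le0$, then the number of steps crossing
$X$ is $O(X^\theta(\log X)^2)$.
\end{proposition}
\begin{proof}
Write $V=V(X)$, so that $|V|\le X$, and put
\[
Z=2X,\qquad h=4Z^\theta,\qquad M=2(m(Z)+1)h,\qquad K=17c^{-1}M\log Z.
\]
Thus $h\le M\le K\ll X^\theta(\log X)^2$. Let $P$ be the set of odd primes in
$[Z-h,Z]$. Define $f:\mathbb Z\to\{0,1\}$ by setting $f(u)=1$ exactly when
$u\in V$ or $u\le0$. For $d\in\mathbb Z$, let
\[
F(d)=\#\{u\in\mathbb Z:f(u)=0,\ f(u+d)=1\}.
\]
These counts are finite. Splitting according to the value of $f(u+d)$ gives
\begin{equation}
F(d+d')\le F(d)+F(d').
\label{eq:subadditive}
\end{equation}

\medskip\noindent\textbf{Step 1: translation by a difference of primes.}
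For every odd prime $p\le Z$, pair covering gives
\begin{equation}
f(u)+f(p-u)\ge1\qquad(u\in\mathbb Z);
\label{eq:cover}
\end{equation}
for $u\le0$ and $u\ge p$ this holds by the definition of $f$. Separating the
ranges $u\le0$, $1\le u<p$ and $u\ge p$, we obtain
\begin{equation}
\begin{split}
\#\{w\in\mathbb Z:f(w)=f(p-w)=1\}
&=\sum_{u\in\mathbb Z}\bigl(f(u)+f(p-u)-1\bigr)\\
&=2|V|-(p-1).
\end{split}
\label{eq:double}
\end{equation}
For a prime in $P$, this quantity is at most $h+1\le2h$. It is also
nonnegative, so
\begin{equation}
X-h\le|V|\le X.
\label{eq:size}
\end{equation}

Let $p'\in P$, and let $p\le Z$ be any odd prime. Suppose that $f(u)=0$ and
$f(u+p'-p)=1$. By \eqref{eq:cover}, the integer $w=p-u$ satisfies
$f(w)=f(p'-w)=1$. Applying \eqref{eq:double} to $p'$ therefore gives
\begin{equation}
F(p'-p)\le2h.
\label{eq:prime-difference}
\end{equation}

\medskip\noindent\textbf{Step 2: $F(d)\le M$ for every positive even $d$.}
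If $d>Z$ and $f(u+d)=1$, then $u<0$, so $F(d)=0$. Suppose that $0<d\le Z$, and
fix $p'\in P$. Since $p'-d\in[-h,Z]$, Lemma~\ref{lem:window} gives an odd
prime $p\le Z$ within $2h$ of $p'-d$. Thus
\[
d=(p'-p)+e,\qquad e\text{ even},\quad|e|\le2h.
\]
By Lemma~\ref{lem:signed}, $e$ is the difference of two sums of $m(Z)$ members
of $P$. Hence $d$ is a sum of $m(Z)+1$ differences to which
\eqref{eq:prime-difference} applies, and \eqref{eq:subadditive} gives
$F(d)\le M$.

\medskip\noindent\textbf{Step 3: each parity class of $V$ is nearly an initial segment.}
For $j\in\{0,1\}$, let $V_j$ be the set of members of $V$ congruent to $j$
modulo $2$, and let $\nu_j=|V_j|$. By Step~2, Lemma~\ref{lem:segment} applies
to $\{u\ge1:2u-j\in V\}$. It gives
\begin{equation}
|V_j\setminus[2\nu_j]|
=\#\{x\in[2\nu_j]\setminus V:x\equiv j\ (\mathrm{mod}\ 2)\}\le16M.
\label{eq:parity}
\end{equation}

\medskip\noindent\textbf{Step 4: a bound for every successor.}
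Let $u\in V_{1-j}$, so that $s(u)\equiv j\pmod2$. We claim that
\begin{equation}
s(u)\le2\nu_j+K+1.
\label{eq:successor}
\end{equation}
Consider a positive integer $x<s(u)$ for which $u+x$ is an odd prime. By
Lemma~\ref{lem:greedy}, $x$ occurs before $u$. The same lemma, applied at $x$,
gives $s(x)\le u$. Thus
\[
x+s(x)\le x+u<u+s(u)\le Z,
\]
and so $x\in V_j$.

If \eqref{eq:successor} failed, the interval $u+[2\nu_j+1,\ 2\nu_j+K+1]$ would
lie below $u+s(u)\le Z$. By Lemma~\ref{lem:window}, it would contain at least
$cK/\log Z=17M$ odd primes. These would give at least $17M$ members of $V_j$
exceeding $2\nu_j$, contrary to \eqref{eq:parity}.

\medskip\noindent\textbf{Step 5: both $V$ and $s(V)$ are close to $[X]$.}
The members of $V_{1-j}$ have distinct successors, all of the same parity.
Hence \eqref{eq:successor} gives $\nu_{1-j}\le\nu_j+K/2+1$ for both values of
$j$. Since $\nu_0+\nu_1=|V|$, it follows from \eqref{eq:size} that
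\[
2\nu_j=X+O(K)\qquad(j=0,1).
\]
Now \eqref{eq:parity} shows that the symmetric difference $V\sd[X]$ has $O(K)$
members. Likewise, \eqref{eq:successor} gives $|s(V)\setminus[X]|\ll K$. As
$|s(V)|=|V|\ge X-h$, we also have $|[X]\setminus s(V)|\ll K$. Altogether,
\[
|V\sd[X]|+|s(V)\sd[X]|\ll K.
\]

If $u\to s(u)$ crosses $X$, exactly one of its endpoints lies in $[X]$. But
$u\in V$ if and only if $s(u)\in s(V)$. Therefore $u\in V\sd[X]$ or
$s(u)\in s(V)\sd[X]$, and there are $O(K)$ such steps.
\end{proof}

\section{From crossing bounds to the growth estimate}
\label{sec:growth}

The function $\lambda$ controls both the depth of a crossing and the distance
from $a_n$ to $n$.

\begin{lemma}[Bounds in terms of inversions]\label{lem:depth}
Every step crossing $X$ has depth at most $\lambda(X+1)+1$. Moreover,
$|a_n-n|\le\lambda(n)$ for every $n$.
\end{lemma}
\begin{proof}
Let $x\le X<y$ be the endpoints of a crossing step. If some term exceeding $X$
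occurs before $x$, then $X-x\le\lambda(X)$. Otherwise $y=s(x)$ is the first
term exceeding $X$. In that case either $y=\lfloor X\rfloor+1$, or
$(\lfloor X\rfloor+1,y)$ is an inversion. Hence $y-X\le\lambda(X+1)+1$.

If $a_n>n$, some $x\in[n]$ occurs after $a_n$, and
$a_n-n\le a_n-x\le\lambda(n)$. If $a_n<n$, some $y\ge n$ occurs before $a_n$,
and $n-a_n\le y-a_n\le\lambda(n)$.
\end{proof}

\begin{lemma}[Second energy bound]\label{lem:second-bound}
For $X\ge2$,
\[
\max_{0\le t\le X}D(t)\ll\bigl(\lambda(X+1)+1\bigr)X^\theta(\log X)^2.
\]
\end{lemma}
\begin{proof}
Denote the right side by $B(X)$; it is positive and increasing for $X\ge2$.
Fix $X_0\ge2$ such that Proposition~\ref{prop:crossings} holds from $X_0$
onward. Since $D$ is bounded on $[0,X_0]$, we need only consider
$X_0<t\le X$. Put
\[
S=\{X_0\}\cup\{z\in[X_0,t]:E(z)\le0\},\qquad t'=\sup S.
\]
Proposition~\ref{prop:crossings} and Lemma~\ref{lem:depth} give $D(z)\ll B(X)$
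uniformly for $z\in S$. By continuity, the same bound holds at $t'$. The
excess is positive on $(t',t]$, so Lemma~\ref{lem:identity} gives
$D(t)\le D(t')$.
\end{proof}

\begin{theorem}[Growth from a short-interval exponent]\label{thm:general}
Suppose that $0<\theta<1$ and that $\Hyp(\theta)$ holds. Then, for every choice
of $a_1$, as $n\to\infty$,
\[
a_n=n+O\bigl(n^\theta(\log n)^8\bigr).
\]
\end{theorem}
\begin{proof}
Put
\[
H(X)=X^\theta(\log X)^8,\qquad R(X)=1+\frac{\lambda(X)}{H(X)}.
\]
We claim that there is a constant $C\ge4$ such that
\begin{equation}
R(X)^2\le C\,R(3X)
\label{eq:recursion}
\end{equation}
for all sufficiently large $X$.

This is immediate if $\lambda(X)\le H(X)$. Otherwise choose an inversion
$(x,y)$ with $x\le X$ and $y-x=\lambda(X)$. Put $L=\lambda(X)-1$ and
$Z=2(x+L)$. Then $y>x+L$ occurs before $x$, and Corollary~\ref{cor:linear}
gives $Z\le4X$. Since $L\ge H(X)-1$, the number $Z$ is large and
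$L\ge C_1Z^\theta(\log Z)^2$. Proposition~\ref{prop:lower} and
Lemma~\ref{lem:second-bound} now yield
\[
\lambda(X)^2\ll(\log X)^6\max_{0\le t\le2X}D(t)
\ll\bigl(\lambda(3X)+1\bigr)H(X).
\]
Dividing by $H(X)^2$ and using $H(3X)\ll H(X)$ proves \eqref{eq:recursion}.

Iterate \eqref{eq:recursion} and apply Corollary~\ref{cor:linear}. For large
$X$ and every $j\ge1$, we obtain
\[
R(X)\le C^{1-2^{-j}}R(3^jX)^{2^{-j}}\le C\,(1+3^jX)^{2^{-j}}.
\]
Letting $j\to\infty$ gives $R(X)\le C$. Hence $\lambda(X)\ll H(X)$, and
Lemma~\ref{lem:depth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Apply Theorem~\ref{thm:general} with $\theta=21/40$, which is permitted by
Theorem~\ref{thm:short}.
\end{proof}

The generalized Riemann hypothesis implies $\Hyp(\theta)$ for every
$\theta\in(1/2,1)$. Under that hypothesis, Theorem~\ref{thm:general} gives
$a_n=n+O_\varepsilon(n^{1/2+\varepsilon})$ for every $\varepsilon>0$.

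\section*{Declaration of AI Use}
The proofs and text of this paper were produced by Claude, an AI system
developed by Anthropic.

\end{document}
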